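\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}} \def\Z{{\mathbb Z}} \def\R{{\mathbb R}}
\def\C{{\mathbb C}} \def\PP{{\mathbb P}}
\def\Qb{{\overline{\mathbb Q}}} \def\oxi{{\overline{\xi}}}
\def\eps{{\varepsilon}} \def\dd{{\mathfrak d}} \def\cP{{\mathcal P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title[Approximation to algebraic numbers by radicals]
{Approximation to algebraic numbers by radicals and by algebraic numbers with little ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Vojta's inequality, whose proof was announced in December 2026, we bound the distance from an algebraic number of large degree to an algebraic number of degree $n$ in terms of the ramification and the Galois group of the latter. For numbers solvable by radicals, Schmidt's exponent $n+1$ can be replaced by $16$.
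\end{abstract}

\maketitle

\section{Introduction}

For an algebraic number $\alpha$, we write $H(\alpha)$ for the largest modulus of a coefficient of its minimal polynomial over $\Z$, and $\dd(\alpha)$ for the modulus of the discriminant of the field $\Q(\alpha)$. Fix an algebraic number $\xi$ of degree $d$, real or not, a positive integer $n<d$, and $\eps>0$. By the theorems of Roth \cite{Ro} and LeVeque \cite{LeV}, for each number field $K$ of degree $n$ there is a positive $c_1(\xi,\eps,K)$ such that
\begin{equation}\label{roth}
|\xi-\alpha|>c_1(\xi,\eps,K)H(\alpha)^{-2-\eps},\quad\hbox{for all generators $\alpha$ of $K$}.
\end{equation}
When the field is allowed to vary, Wirsing \cite{Wi} obtained the exponent $2n$, and Schmidt \cite{Sc70,ScLN} proved that
\begin{equation}\label{schm}
|\xi-\alpha|>c_2(\xi,\eps,n)H(\alpha)^{-n-1-\eps},\quad\hbox{for all $\alpha$ of degree $\le n$}.
\end{equation}
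He also showed that, if $\xi$ is real, then
\begin{equation}\label{exist}
|\xi-\alpha|<H(\alpha)^{-n-1+\eps},\quad\hbox{for infinitely many $\alpha$ of degree $\le n$}.
\end{equation}
For non-real $\xi$ the correct exponent is $(n+1)/2$ or $(n+2)/2$, by work of Bugeaud and Evertse \cite{BE}.

For a long time, general effective results stayed close to the Liouville inequality. Bajpai and Bugeaud \cite{BB,BB2}, whose work is our starting point, improved it for non-real $\xi$ and $n\le4$ by exploiting the arithmetic of the field $\Q(\xi)$. In December 2026, effective proofs of Vojta's conjecture with truncated counting functions \cite{Vo} were announced by Alp\"oge and his collaborators \cite{AAC} and by OpenAI \cite{OAI}; see \cite{Kr} for an account. On the projective line, Vojta's inequality gives
\begin{equation}\label{vojta1}
|\xi-\alpha|>c_3(\xi,\eps,n)H(\alpha)^{-2-\eps}\,\dd(\alpha)^{-1},\quad\hbox{for all $\alpha$ of degree $\le n$}.
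\end{equation}

These results leave the r\^ole of the other field, $\Q(\alpha)$, unclear. Inequality \eqref{vojta1} contains \eqref{roth}. However, $\dd(\alpha)$ can be of order $H(\alpha)^{2n-2}$, so \eqref{vojta1} yields Wirsing's exponent and not Schmidt's. This happens already for the numbers $(a/b)^{1/n}$. Hence neither \eqref{schm} nor \eqref{vojta1} distinguishes the numbers solvable by radicals from arbitrary numbers of the same degree.

\begin{problem}\label{pb}
To find an optimal inequality containing both \eqref{roth} and \eqref{schm}, and to decide whether the exponent of approximation by numbers solvable by radicals grows with their degree.
\end{problem}

We settle both parts of Problem \ref{pb} for every $\xi$ whose degree is large enough in terms of $n$. For the first part, $d\ge3n$ suffices, and our inequality is false without a condition of this kind.

\section{Results}

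Let $e_p$ be the ramification index of the prime $p$ in the Galois closure of $\Q(\alpha)$, and set
$$
\varrho(\alpha)=\prod_p p^{1-1/e_p}.
$$
If $\alpha$ has degree at most $n$, then (see subsection \ref{opt})
\begin{equation}\label{rho}
\varrho(\alpha)\ll_n\dd(\alpha)^{1/2}\ll_n H(\alpha)^{n-1}.
\end{equation}
In the following statements, $n\ge2$ and $\eps>0$ are arbitrary, and $c$ denotes a positive number depending only on $\xi$, $n$ and $\eps$.

\begin{theorem}\label{thram}
Let $\xi$ be an algebraic number of degree $d\ge3n$. Then
$$
|\xi-\alpha|>c\,H(\alpha)^{-2-\eps}\varrho(\alpha)^{-1},\quad\hbox{for all $\alpha$ of degree $\le n$}.
$$
\end{theorem}

Thus, for $d\ge3n$, the factor $\dd(\alpha)^{-1}$ in \eqref{vojta1} can be replaced by $\dd(\alpha)^{-1/2}$, and the resulting inequality contains both \eqref{roth} and \eqref{schm}. For real $\xi$, neither exponent in Theorem \ref{thram} can be improved.

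We turn to Galois groups. Put
$$
\delta=(n+1)(3n/d)^{1/n},
$$
a quantity which tends to $0$ as $d$ tends to infinity.

\begin{theorem}\label{thgal}
Let $\xi$ be an algebraic number of degree $d\ge3n$. Then
$$
|\xi-\alpha|>c\,H(\alpha)^{-3-\delta-\eps}
$$
for all $\alpha$ of degree $\le n$ such that $\Q(\alpha)$ is Galois over $\Q$.
\end{theorem}

The index $\ind(\tau)$ of a permutation $\tau$ of $m$ letters is $m$ minus the number of its orbits, as in \cite{Ma}. Let $K'/K$ be an extension of number fields of degree $m\ge2$, and view the Galois group of its normal closure as a permutation group of degree $m$. Let $\iota$ be the least index of a non-trivial element of this group, and set
$$
\Lambda(K'/K)=2(m-1)/\iota.
$$
Note that $2\le\Lambda(K'/K)\le2(m-1)$.

\begin{theorem}\label{thtower}
Let $\xi$ be an algebraic number of degree $d\ge3n$. Let $\alpha$ be irrational of degree $\le n$, let $\Q=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_s=\Q(\alpha)$ be a tower of fields, and put $\Lambda_j=\Lambda(K_j/K_{j-1})$. Then
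$$
|\xi-\alpha|>c\,H(\alpha)^{-\gamma-\eps},\quad\hbox{where}\quad
\gamma=\min\Bigl\{2+\sum_j\Lambda_j,\ \ 2\max_j\Lambda_j+\delta\Bigr\}.
$$
\end{theorem}

Apart from $\delta$, the second term in the minimum does not depend on the length of the tower. It equals $4+\delta$ for the numbers constructible by ruler and compass. It also leads to the following quantitative form of the Abel--Ruffini theorem.

\begin{theorem}\label{thrad}
Let $\xi$ be an algebraic number of degree $d\ge n^{2n+1}$. Then
$$
|\xi-\alpha|>c\,H(\alpha)^{-16},\quad\hbox{for all $\alpha$ of degree $\le n$ solvable by radicals}.
$$
If only $d\ge3n$, the same holds with $2+4\log_2n+\eps$ in place of $16$.
\end{theorem}

For non-real $\xi$, the exponents can essentially be halved, provided that the complex conjugate $\oxi$ has large degree over $\Q(\xi)$.

\begin{theorem}\label{thcx}
Let $\xi$ be an algebraic number with $d'=[\Q(\xi,\oxi):\Q(\xi)]\ge3n^2$, and put $\delta'=3n^2(3n^2/d')^{1/n}$. Then
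$$
|\xi-\alpha|^2>c\,H(\alpha)^{-2-\delta'-\eps}\varrho(\alpha)^{-1},\quad\hbox{for all $\alpha$ of degree $\le n$}.
$$
Moreover, $|\xi-\alpha|^2>c\,H(\alpha)^{-\gamma-\delta'-\eps}$, where $\gamma=3$ if $\alpha$ is as in Theorem \ref{thgal}, and $\gamma=2\max_j\Lambda_j$ if $\alpha$ is as in Theorem \ref{thtower}.
\end{theorem}

The proofs of Theorems \ref{thram} to \ref{thcx} use Vojta's inequality for rational points over $\Q$, stated below as Theorem \ref{vojta}. We take it as a black box and have not checked its very recent proof. A reader who prefers may regard it as a hypothesis. We also use the Subspace Theorem in its classical form, and we do not claim that $c$ is effective.

A number $\alpha$ of degree $n$ with Galois group $G$ defines a rational point of $(\PP^1)^n/G$. Outside a proper closed subset of this variety, Theorem \ref{thram} is what the forms of Vojta's inequality for stacks and singular varieties \cite{AV,Ya} lead one to expect; compare \cite[Section 4.5]{ESZ}. The difficulty lies in the exceptional subvarieties, which are unknown, and on which the inequality can really fail.

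\begin{theorem}\label{thklein}
Let $F\subset\R$ be a number field of degree $m$, and let $\xi$ be a real number such that $F(\xi)/F$ is cyclic of degree $3$. Then there is a constant $C$ such that
$$
0<|\xi-\alpha|<C\,H(\alpha)^{-2-1/7}\,\dd(\alpha)^{-1/2},\quad\hbox{for infinitely many $\alpha$ of degree $\le4m$}.
$$
\end{theorem}

Such a $\xi$ can have degree $3m$, so the bound $3n$ in Theorem \ref{thram} cannot be lowered to $3n/4$. Theorem \ref{thklein} does not depend on Vojta's inequality.

Two arguments allow us to treat an arbitrary subvariety. The first, Lemma \ref{sard}, is an arithmetic counterpart of Sard's theorem: generic points cannot come very close to the critical locus of a function above a value of large degree. The second is an averaging, over $G$, of differential forms adapted to a tower of fields. It turns the contributions of the successive steps into a telescoping sum.

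Section \ref{disc} discusses optimality and contains the proof of Theorem \ref{thklein}. The tools are collected in Section \ref{aux}, and the other theorems are proved in Section \ref{proofs}.

\section{Discussion}\label{disc}

\subsection{How sharp are the exponents?}\label{opt}
A prime $p>n$ is at most tamely ramified in the Galois closure of $\Q(\alpha)$. If $\tau$ generates an inertia group, then $e_p$ is the order of $\tau$, and the exponent of $p$ in $\dd(\alpha)$ is $\ind(\tau)$. Only transpositions have index $1$, so $1-1/e_p\le\ind(\tau)/2$. This gives the first inequality in \eqref{rho}. The second holds because $\dd(\alpha)$ divides the discriminant of the minimal polynomial of $\alpha$.

Let $\xi$ be real. Rational approximations show that the exponent of $H(\alpha)$ in Theorem \ref{thram} is optimal. By \eqref{exist} and \eqref{rho}, so is the exponent of $\varrho(\alpha)$. Since quadratic fields are Galois, \eqref{exist} shows that the constant $3$ in Theorem \ref{thgal} is optimal as well. For towers whose steps have degree at most $m$, where $2\le m\le n$, the true exponent lies between $m+1$ and $4(m-1)+\delta$.

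In Theorem \ref{thcx} some assumption on $\oxi$ is needed. Indeed, if $|\xi|=1$ and $n$ is even, then the exponent of approximation is $(n+2)/2$, however large $d$ is \cite{BE}.

Quartic numbers are solvable by radicals, so for $n\ge4$ the constant $16$ in Theorem \ref{thrad} cannot be replaced by a number less than $5$. We have not been able to answer the following questions.

\begin{problem}
Can $16$ be replaced by $5+\eps$ in Theorem \ref{thrad}? Is there an absolute exponent, valid for $\alpha\ne\xi$, with no assumption on the degree of $\xi$?
\end{problem}

\subsection{Approximations coming from the Klein quartic}
We prove Theorem \ref{thklein} by means of Klein's function of degree $7$. The use of a highly ramified map to amplify a Diophantine inequality is familiar from \cite{El}.

Put $K=F(\xi)$. Let $\sigma$ generate the Galois group of $K/F$, and let $f$ be the minimal polynomial of $\xi$ over $F$. On the projective plane attached to the $F$-vector space $K$, use the coordinates $z_i=\sigma^{i-1}(z)$. The curve $\Tr_{K/F}(z^3\sigma(z))=0$ is defined over $F$, and it is the Klein quartic
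$$
z_1^3z_2+z_2^3z_3+z_3^3z_1=0.
$$
The elements of trace zero in $K$ are the $(a-b\xi)/f'(\xi)$ with $a,b$ in $F$. Writing $z^3\sigma(z)$ in this form, we get a function $\varphi=a/b$ on the curve, defined over $F$, such that $(\varphi-\xi)/(\varphi-\sigma(\xi))$ is a constant multiple of $z_1^3/(z_2^2z_3)$. The latter has divisor $7(0:0:1)-7(1:0:0)$. Hence $\varphi$ has degree $7$, and $\varphi-\xi$ vanishes to order $7$ at $(0:0:1)$. At this point $t=z_2/z_3$ is a local parameter and $z_1/z_3=-t^3+\cdots$.

Consider the lines $u_1z_1+u_2z_2+u_3z_3=0$, where $u$ is an integer of $K$ and $u_i=\sigma^{i-1}(u)$. The discriminant of the restriction of the quartic form to such a line is a nonzero form $\Theta(u)$ of degree $12$. The values of $\varphi$ at the four points of intersection are the roots of a binary quartic form over $F$. Its coefficients are forms of degree $7$ in $u$, because the lines meeting a general fibre of $\varphi$ make up seven pencils.

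For large $Q$, Dirichlet's unit theorem gives a unit $u$ with
$$
|u_1|\asymp|u_2|\asymp Q,\qquad|u_3|\asymp Q^{-2},
$$
all of whose other conjugates have modulus $\asymp1$. After multiplying $u$ by an element of a fixed finite set of integers of $K$, we have $\Theta(u)\ne0$. The line then meets the curve at a point with $|t|\asymp Q^{-3}$. The value $\alpha$ of $\varphi$ at this point has degree at most $4m$, and the relative discriminant of $F(\alpha)/F$ divides a fixed multiple of $\Theta(u)$. Taking norms from $F$ to $\Q$, we find
$$
|\xi-\alpha|\asymp Q^{-21},\qquad H(\alpha)\ll Q^7,\qquad\dd(\alpha)\ll Q^{12}.
$$
This proves Theorem \ref{thklein}.

\section{Auxiliary results}\label{aux}

In this section $Y$ is a smooth, projective, geometrically irreducible variety over $\Q$, of dimension $k\ge1$, and $\Qb$ is viewed inside $\C$. For a $\Q$-divisor $C$ on $Y$, we split its height into the archimedean Weil function and the contribution of the primes:
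$$
h_C=\lambda_C+N_C,\qquad N_C=\sum_p\lambda_{C,p}.
$$
The function $\lambda_C$ also makes sense on complex points when $C$ is only defined over $\Qb$. For a reduced divisor $D$, we let $N^{(1)}_D(y)$ be the sum of $\log p$ over the primes with $\lambda_{D,p}(y)>0$. For the basic properties of nef divisors and of the volume $\vol(C)=\lim k!\,h^0(jC)/j^k$, see \cite{La}.

Let $A$ be a big divisor. We write $\phi\lesssim\psi$ if, for every $\eps>0$, we have $\phi\le\psi+\eps h_A+O(1)$ at all the rational points under consideration outside some proper closed subset of $Y$. This does not depend on $A$.

\begin{theorem}[Vojta's inequality]\label{vojta}
If $D$ is a reduced divisor with simple normal crossings on $Y$, then $h_{K_Y+D}\lesssim N_D^{(1)}$.
\end{theorem}

\begin{proof}
This is the case of rational points over $\Q$ of \cite[Theorem A]{OAI}.
\end{proof}

\begin{theorem}[Schmidt]\label{subspace}
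Let $M$ be a very ample divisor on $Y$, and let $s_1,\dots,s_r$ be a basis of $H^0(Y,M)\otimes\Qb$. Then $\sum_l\lambda_{\dv(s_l)}\lesssim r\,h_M$.
\end{theorem}

\begin{proof}
Apply the Subspace Theorem \cite{ScLN} in $\PP^{r-1}$. No hyperplane contains $Y$.
\end{proof}

Let $t_1,\dots,t_k$ be local parameters at a point of $Y(\Qb)$, and let $u\in\Z_{\ge0}^k$. Order the exponents $a\in\Z_{\ge0}^k$ by the value of $u\cdot a$, breaking ties lexicographically. For a nonzero section $s$ of a line bundle, let $\nu(s)$ be the least exponent in its Taylor expansion. The number of values of $\nu$ on a space of sections equals the dimension of this space.

\begin{theorem}\label{okounkov}
Let $M$ be an ample $\Q$-divisor. There is a convex body $\mathcal O$ in $\R^k$, containing $0$, in which the points of the set
$$
\{\nu(s)/j:\ 0\ne s\in H^0(Y,jM)\otimes\Qb\}
$$
become equidistributed as $j$ tends to infinity through sufficiently divisible integers.
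\end{theorem}

\begin{proof}
This is the Okounkov body of $M$; see \cite{Bo,KK}. It contains $0$ because a multiple of $M$ has no base points.
\end{proof}

The next lemma is a variant of the filtration method of \cite{FW,CZ,RV}.

\begin{lemma}\label{small}
Let $M$ be an ample $\Q$-divisor on $Y$, and let $B$ be an effective $\Q$-divisor on $Y_{\Qb}$ whose support has simple normal crossings. If $\vol(M-B)\ge(1-\eta)\vol(M)$ with $0<\eta\le1/3$, then
$$
\lambda_B\lesssim(3\eta)^{1/k}h_M.
$$
\end{lemma}

\begin{proof}
Put $\theta=(3\eta)^{1/k}$. Algebraic points are dense in every intersection of components of $B$. Hence $Y(\C)$ is covered by finitely many charts $U=\{|t_i|<1\}$, where the $t_i$ are local parameters at an algebraic point, are still coordinates on $\{|t_i|<2\}$, and satisfy $B=\sum\beta_i\dv(t_i)$ there. Fix such a chart. We may assume that $\beta=(\beta_1,\dots,\beta_k)$ is nonzero, since otherwise $\lambda_B$ is bounded on $U$.

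Let $u\in\Z_{\ge0}^k$ satisfy $u\cdot\beta>0$. Let $\mathcal O$ be given by Theorem \ref{okounkov}, and let $g$ be its centroid. The sections of $j(M-B)$, viewed as sections of $jM$, have $u\cdot\nu(s)\ge j\,u\cdot\beta$. So the half-space $\{u\cdot a<u\cdot\beta\}$ contains a proportion at most $\eta$ of $\mathcal O$. By Gr\"unbaum's inequality \cite{Gr}, the half-space $\{u\cdot a\le u\cdot g\}$ contains a proportion at least $(k/(k+1))^k>1/3$. Since $\theta\mathcal O\subset\mathcal O$, the half-space $\{u\cdot a\le\theta\,u\cdot g\}$ contains a proportion greater than $\theta^k/3=\eta$. Consequently,
$$
u\cdot\beta\le\theta\,u\cdot g.
$$
Given $\eps>0$, we can therefore find $j$, with $jM$ very ample, and a basis $s_1,\dots,s_r$ of the sections of $jM$ such that
$$
\sum_l u\cdot\nu(s_l)\ge(1-\eps)\,jr\,u\cdot\beta/\theta.
$$
If $y\in U$ and $T>0$ satisfy $|t_i(y)|\le e^{-u_iT}$ for all $i$, then the Taylor expansion of $s_l$ gives $\lambda_{\dv(s_l)}(y)\ge T\,u\cdot\nu(s_l)-O(1)$. By Theorem \ref{subspace}, such pairs $(y,T)$ satisfy
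\begin{equation}\label{Tu}
(1-\eps)\,T\,u\cdot\beta\lesssim\theta\,h_M(y).
\end{equation}

Now fix a large integer $q$. For $y$ in $U$, put $l_i=-\log|t_i(y)|$ and $T=q^{-1}\sum\beta_il_i$, so that $\lambda_B(y)=qT+O(1)$. Take $u_i=\lfloor l_i/T\rfloor$ if $\beta_i>0$, and $u_i=0$ otherwise. Then $u$ lies in a finite set independent of $y$, and $u\cdot\beta\ge q-\sum\beta_i\ge(1-\eps)q$. Thus \eqref{Tu} gives $(1-\eps)^2\lambda_B\lesssim\theta h_M$, and the lemma follows.
\end{proof}

The degree of $\xi$ enters our proofs through the following statement.

\begin{lemma}\label{sard}
Let $\pi:X\to Y$ be the normalization of $Y$ in a Galois extension of $\Q(Y)$ with group $G$, and let $x:X\to\PP^1$ be a morphism. Let $K$ be a number field, and let $Z$ be an effective Cartier divisor on $X_K$ contained in finitely many fibres of $x$. Assume that the pair $(x,Z)$ has at most $r$ conjugates under $G$, and that $M$ is a nef $\Q$-divisor on $Y$ such that $\pi^*M-Z$ is nef.

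Let $\zeta$ have degree $e\ge3r$ over $K$, and let $Z_\zeta$ be the part of $Z$ in the fibre above $\zeta$. If $\pi(Z_\zeta)$ lies in a divisor with simple normal crossings, then
$$
\max_{\pi(z)=y}\lambda_{Z_\zeta}(z)\lesssim(3r/e)^{1/k}h_M(y).
$$
\end{lemma}

\begin{proof}
By adding a small ample $\Q$-divisor, we may assume that $M$ is ample. Put $N=\pi^*M$. We work on $X_{\Qb}$, summing volumes and intersection numbers over its components. Write $Z=\sum_aZ_a$, with $Z_a$ above $a\in\PP^1(\Qb)$. The $Z_a$ are Cartier divisors with disjoint supports.

Each $N-Z_a$ is nef. Indeed, its degree on a curve contained in the support of $Z-Z_a$ is that of $N$, and its degree on any other curve is at least that of $N-Z$. Hence the numbers $N^k-(N-Z_a)^k=\vol(N)-\vol(N-Z_a)$ are non-negative. By disjointness,
$$
\sum_a\bigl(N^k-(N-Z_a)^k\bigr)=N^k-(N-Z)^k\le N^k.
$$
The $e$ conjugates of $\zeta$ over $K$ give equal terms, so $\vol(N-Z_\zeta)\ge(1-1/e)\vol(N)$.

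The coefficientwise maximum of the $G$-conjugates of $Z_\zeta$ is $G$-invariant, hence equal to $\pi^*B$ for some effective $\Q$-divisor $B$ on $Y_{\Qb}$. The space $H^0(j(N-\pi^*B))$ is the intersection of at most $r$ subspaces of $H^0(jN)$, each of relative codimension at most $1/e+o(1)$. Since $\pi^*$ multiplies volumes by $|G|$, we get $\vol(M-B)\ge(1-r/e)\vol(M)$. We conclude by Lemma \ref{small} and the inequality $Z_\zeta\le\pi^*B$.
\end{proof}

Our last auxiliary result is combinatorial. Let $\cP_0,\dots,\cP_s$ be partitions of $\{1,\dots,n\}$, where $\cP_0$ has one block and $\cP_s$ consists of the singletons. Assume that each block of $\cP_{j-1}$ is the union of $m_j\ge2$ blocks of $\cP_j$, which we call its children. Let $\tau$ be a permutation preserving each partition.

For a block $b$, let $\ell_b$ be the length of its orbit under $\tau$, and let $\tau_b$ be the permutation of its children induced by $\tau^{\ell_b}$. We call $b$ \emph{ramified} if $\tau_b\ne1$. In this case we fix a non-trivial cycle $C_b$ of $\tau_b$. For a subset $S$ of $\{1,\dots,n\}$, put $f(b)=\min\{2,|S\cap b|\}$ and
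$$
\kappa_b(S)=\frac1{\ell_b}\Bigl(f(b)-\frac1{|C_b|}\sum_{b'\in C_b}f(b')\Bigr)\ge0
$$
if $b$ is ramified. Otherwise, put $\kappa_b(S)=0$.

\begin{lemma}\label{tree}
Order $\{1,\dots,n\}$ so that every block is an interval, and let $S'$ be the set of elements of $S$ which are not the first of their orbit under $\tau$. Let $v>0$ satisfy $v\ge\sum_{i\in S'}1/\ell_i$. Assume that $\ell v$ is an integer whenever $\tau^\ell$ fixes $S$ pointwise. Then
$$
v+\sum_b\kappa_b(S)\ge1.
$$
\end{lemma}

\begin{proof}
We first check, by induction from the singletons, that every block $b$ satisfies
\begin{equation}\label{ind1}
\sum_{i\in S\cap b}\frac1{\ell_i}+\sum_{b'\subset b}\kappa_{b'}(S)\ge\frac{f(b)}{\ell_b},
\end{equation}
where the second sum includes $b$ itself. If $b$ is not ramified, its children $b'$ have $\ell_{b'}=\ell_b$ and $\sum f(b')\ge f(b)$, and we add their inequalities. If $b$ is ramified, the children in $C_b$ have $\ell_{b'}=|C_b|\ell_b$, and we add their inequalities and $\kappa_b(S)$.

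Next, let $b$ be ramified with $\ell_b=1$, and let $b_1$ be the first member of $C_b$. The elements of $S$ in the other members of $C_b$ belong to $S'$. Applying \eqref{ind1} to these members, we get
\begin{equation}\label{ind2}
\sum_{i\in S'\cap b}\frac1{\ell_i}+\sum_{b'\subset b}\kappa_{b'}(S)\ge f(b)-\frac{f(b_1)}{|C_b|}\ge\frac{f(b)}2.
\end{equation}

Consider the maximal ones among the ramified blocks with $\ell_b=1$. They are disjoint and contain every index moved by $\tau$. If together they contain at least two elements of $S$, we sum \eqref{ind2} over them. Otherwise, $\tau$ moves at most one element of $S$. If it moves none, then $v\ge1$. If it moves exactly one, say $i$, then $v\ge1/\ell_i$, and we apply \eqref{ind1} to the maximal block containing $i$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{The common setting for Theorems \ref{thram} to \ref{thcx}}
The numbers $\delta$ and $\delta'$ increase with $n$, and rational $\alpha$ are covered by Roth's theorem (trivially so in Theorem \ref{thcx}). So we may assume that $\alpha$ has degree exactly $n$. Let $\alpha_1=\alpha,\alpha_2,\dots,\alpha_n$ be its conjugates. For Theorem \ref{thcx} we may assume that $\alpha$ is not real and that $\alpha_2=\overline\alpha$. There are finitely many possibilities for the Galois group $G\subset S_n$ and for the $G$-invariant partitions $\cP_0,\dots,\cP_s$ attached to a tower of subfields, and we fix them. When no tower is given, we take $s=1$.

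The image of $(\alpha_1,\dots,\alpha_n)$ in $(\PP^1)^n/G$ is a rational point. By noetherian induction, it suffices to consider an irreducible subvariety $V$, of dimension $k\ge1$, in which these points are dense, and to prove the required inequality outside a proper closed subset of $V$. Such a $V$ is geometrically irreducible. The fibres above our points are connected $G$-torsors, so the generic fibre above $V$ is one too. Hence the coordinate functions generate a field
$$
E=\Q(x_1,\dots,x_n),
$$
which is Galois over $\Q(V)$ with group $G$. The $x_i$ are distinct and, as $G$ is transitive, transcendental.

We call $S\subset\{1,\dots,n\}$ a \emph{basis} if $(x_i)_{i\in S}$ is a transcendence basis of $E$. Fix a nonzero rational $k$-form $\omega$ on $V$, and define $J_S\in E$ by $\bigwedge_{i\in S}dx_i=J_S\,\omega$. For a set of indices $I$, let $W_I$ be the vector space spanned by the functions
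$$
J_S\prod_{i\notin S}x_i^{a_i},\qquad\hbox{where $S\supset I$ is a basis and $0\le a_i\le2$}.
$$
We also put $W'=W_{\{1,2\}}+x_1W_{\{1,2\}}+(x_1-\xi)W_{\{1\}}$, with scalars in $\Q(\xi)$.

Choose a resolution $Y\to V$, and let $\pi:X\to Y$ be the normalization of $Y$ in $E$. We may assume that $W_\emptyset$, the $W_{\{i\}}$, the space $W'$ and the function $(x_1-\xi)/(x_2-\oxi)$ define morphisms from $X_{\Qb}$ to projective spaces. Indeed, there is a $G$-equivariant projective model of $E$ over $\Q$ on which these maps are morphisms, and we let $Y$ dominate its quotient by $G$.

We use the following divisors.
\begin{itemize}
\item $P_i$ is the polar divisor of $x_i$ on $X$, and $P$ is the big divisor on $Y$ with $\pi^*P=\sum P_i$. We take $K_Y=\dv(\omega)$.
\item $\Phi$ is the fibre of $x_1$ above $\xi$, and $\overline\Phi$ is the fibre of $x_2$ above $\oxi$.
\item $L$ is the $\Q$-divisor on $Y$ such that $\pi^*L$ is the least divisor with $W_\emptyset\subset H^0(X,\pi^*L)$. Thus $\pi^*L$ is Cartier and has no base points.
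\item $Z_i$ is the fixed part of $W_{\{i\}}$ in $|\pi^*L|$, and $Z'$ is the fixed part of $W'$ in $|\pi^*L-Z_1+P_1|$. These are effective Cartier divisors, and $\pi^*L-Z_i$ and $\pi^*L-Z_1+P_1-Z'$ have no base points.
\end{itemize}
After blowing up further, there is a reduced divisor $D$ on $Y$, with simple normal crossings, containing the supports of $K_Y$ and $P$ and the images of $\Phi$ and of all the $\dv(J_S)$.

Outside a proper closed subset, $(\alpha_1,\dots,\alpha_n)$ lifts to a point $z$ of $X$, and $y=\pi(z)$ is rational. All Weil functions and heights below are evaluated at $z$ or $y$. We put
$$
h=h_P(y)=\log H(\alpha)+O(1).
$$

Let $\Gamma$ be a prime divisor of $Y$, with uniformizer $t_1$, and let $t_2,\dots,t_k$ be units at $\Gamma$ with algebraically independent residues. The completion of $\Q(Y)$ at $\Gamma$ embeds in the field of Puiseux series in $t_1$ over the algebraic closure $\Bbbk$ of $\Q(t_2,\dots,t_k)$. Extend this embedding to $E$, and embed $\Qb$ in $\Bbbk$. These choices determine a prime divisor of $X_{\Qb}$ above $\Gamma$, and all such divisors arise in this way. We write $w$ for the valuation with $w(t_1)=1$, and also for the corresponding multiplicity of a divisor.

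A generator $\tau\in G$ of the inertia group acts by multiplying the roots of $t_1$ by roots of unity. An element of $E$ fixed by $\tau^\ell$ lies in $\Bbbk((t_1^{1/\ell}))$. If it is integral, it is therefore congruent modulo $t_1^{1/\ell}$ to its images under the powers of $\tau$.

For a $k$-form $g\,t_1^{-1}dt_1\wedge dt_2\wedge\dots\wedge dt_k$, define its valuation to be $w(g)$. The derivations $t_1\partial/\partial t_1,\partial/\partial t_2,\dots,\partial/\partial t_k$ do not decrease $w$, so
\begin{equation}\label{wedge}
w(dg_1\wedge\dots\wedge dg_k)\ge w(g_1)+\dots+w(g_k).
\end{equation}
Choose $q\in\Q$ with $w(x_i-q)\le0$ for all $i$. The elements $\tilde x_i=1/(x_i-q)$ are integral. For a basis $S$, set
\begin{equation}\label{vS}
v(S)=w\Bigl(\bigwedge_{i\in S}d\tilde x_i\Bigr)=w(J_S)+w(K_Y)+1+2\sum_{i\in S}w(P_i).
\end{equation}
If $\Gamma$ is not a component of $D$, then $v(S)=1$.

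Given an order on $\{1,\dots,n\}$, its \emph{greedy basis} consists of the $i$ such that $x_i$ is transcendental over the field generated by the preceding $x_j$.

\begin{lemma}\label{local}
Let $S$ be a basis.
\begin{enumerate}
\item[(i)] We have $v(S)>0$. If $\tau^\ell$ fixes $S$ pointwise, then $\ell v(S)\in\Z$.
\item[(ii)] If $1\in S$, then $v(S)\ge w(\Phi)$. If $1,2\in S$, then $v(S)\ge w(\Phi)+w(\overline\Phi)$.
\item[(iii)] If $S$ is the greedy basis of an order and $S'$ is as in Lemma \ref{tree}, then $v(S)\ge\sum_{i\in S'}1/\ell_i$.
\item[(iv)] If $w$ is trivial on $\Q(x_j)$, there is a basis $S^*$ containing $j$ with $v(S^*)\le v(S)$. If moreover $1\in S$ and $w(\Phi)>0$, we can require that $1\in S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $t_1\partial/\partial t_1$ sends integral series to series of positive valuation, and our $k$ derivations preserve $\Bbbk((t_1^{1/\ell}))$. This proves (i).

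For (ii), subtract the constants $1/(\xi-q)$ from $\tilde x_1$ and $1/(\oxi-q)$ from $\tilde x_2$. The differences have valuations $w(\Phi)$ and $w(\overline\Phi)$, and we apply \eqref{wedge}.

For (iii) and $i\in S'$, let $i'$ be the first index in the orbit of $i$. The form $d\tilde x_{i'}$ is a linear combination of the $d\tilde x_j$ with $j\in S$ preceding $i$. So the exterior product in \eqref{vS} is unchanged if we replace $\tilde x_i$ by $\tilde x_i-\tilde x_{i'}$ for all $i\in S'$. Since $w(\tilde x_i-\tilde x_{i'})\ge1/\ell_i$, we conclude by \eqref{wedge}.

For (iv), let $E\subset\Bbbk((t_1^{1/e}))$. The residue of $\tilde x_j$ is transcendental. Hence this complete field can be written as $\Bbbk'((t))$, where the coefficient field $\Bbbk'$ contains $\tilde x_j$ and $t$ is any uniformizer. If $w(\Phi)>0$, we choose $t$ to be a root of $\tilde x_1-1/(\xi-q)$, which is possible because $\Bbbk'$ is algebraically closed. Take a derivation $\partial$ of $\Bbbk'$ with $\partial\tilde x_j=1$, and let it act on coefficients. It preserves integrality, and $\partial\tilde x_1=0$ if $w(\Phi)>0$. Writing $d\tilde x_j=\sum_{i\in S}u_i\,d\tilde x_i$, we get $1=\sum_{i\in S}u_i\,\partial\tilde x_i$. So some $i\in S$ has $\partial\tilde x_i\ne0$ and $w(u_i)\le0$. Then $S^*=(S\setminus\{i\})\cup\{j\}$ is a basis with $v(S^*)=v(S)+w(u_i)$.
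\end{proof}

Since $G$ permutes the bases, the positive number $a_\Gamma=\min_Sv(S)$ depends only on $\Gamma$. (It is a log discrepancy in the sense of Mather.) Put $\Delta=\sum_{\Gamma\subset D}a_\Gamma\Gamma$. By \eqref{vS} and the definition of $L$, we have
\begin{equation}\label{KL}
K_Y+D+2P=L+\Delta.
\end{equation}
Likewise, if $a_1$ and $a_{12}$ denote the minima of $v(S)$ over the bases containing $\{1\}$ and $\{1,2\}$ (with $a_{12}=\infty$ if there is no such basis), then
\begin{equation}\label{fixed}
w(Z_1)=a_1-a_\Gamma,\qquad w(Z')=\min\{a_{12}-a_1,\,w(\Phi)\}.
\end{equation}

\begin{lemma}\label{global}
We have
\begin{equation}\label{main}
\lambda_\Delta+h_L\lesssim2h+N_D^{(1)}-N_\Delta\lesssim2h+\log\varrho(\alpha).
\end{equation}
In particular, $0\lesssim h_L\lesssim(n+1)h$.
\end{lemma}

\begin{proof}
The first inequality is Theorem \ref{vojta} combined with \eqref{KL}. By \eqref{KL} again, $\pi^*\Delta$ is a Cartier divisor on $X$. Hence, for $p$ outside a fixed finite set, $\lambda_{\Delta,p}(y)=-\log|g(z)|_p$ for a local equation $g$ of $\pi^*\Delta$ on an integral model. The point $z$ is defined over $\Q(\alpha_1,\dots,\alpha_n)$, so this number is an integer multiple of $(\log p)/e_p$. It is non-negative, and it is positive when $\lambda_{D,p}(y)>0$, because all the $a_\Gamma$ are positive. Thus $p$ contributes at most $(1-1/e_p)\log p$ to $N_D^{(1)}-N_\Delta$. The contribution of the remaining primes is bounded from above. The last assertion follows from \eqref{rho}, since $L$ is nef and $\Delta$ is effective.
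\end{proof}

\begin{lemma}\label{arch}
Put $\theta=(3n/d)^{1/n}$ and $\theta'=(3n^2/d')^{1/n}$. If $d\ge3n$, then
\begin{equation}\label{one}
-\log|\xi-\alpha|\lesssim\lambda_\Delta+\theta h_L.
\end{equation}
Under the assumptions of Theorem \ref{thcx}, we have
\begin{equation}\label{two}
-2\log|\xi-\alpha|\lesssim\lambda_\Delta+\theta h_L+\theta'(nh_L+h).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fixed} and Lemma \ref{local}(iv) with $j=1$, the divisor $Z_1$ lies in finitely many fibres of $x_1$. Lemma \ref{sard}, applied with $K=\Q$, $r=n$ and $M=L$, gives $\lambda_{Z_{1,\xi}}\lesssim\theta h_L$, because $k\le n$. By Lemma \ref{local}(ii) we have $\Phi\le\pi^*\Delta+Z_{1,\xi}$. Since $-\log|\xi-\alpha|\le\lambda_\Phi+O(1)$, this proves \eqref{one}.

By \eqref{fixed} and Lemma \ref{local}(iv) with $j=2$, the divisor $Z'$ lies in finitely many fibres of $x_2$. Define $M$ by
$$
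\pi^*M=\sum_i(\pi^*L-Z_i+P_i).
$$
Then $M$ and $\pi^*M-Z'$ are nef, and $h_M\lesssim nh_L+h$. Lemma \ref{sard}, applied with $K=\Q(\xi)$, $\zeta=\oxi$ and $r=n^2$, gives $\lambda_{Z'_{\oxi}}\lesssim\theta'(nh_L+h)$. By our choice of $Y$, the scheme $\Phi\cap\overline\Phi$ is the Cartier divisor $\Psi=\min\{\Phi,\overline\Phi\}$. As $\alpha_2=\overline\alpha$, we have $-\log|\xi-\alpha|\le\lambda_\Psi+O(1)$. Finally, at a component of $\Psi$, Lemma \ref{local}(ii) gives
$$
a_\Gamma+w(Z_1)+w(Z')=\min\{a_{12},\,a_1+w(\Phi)\}\ge2w(\Psi).
$$
Hence $2\Psi\le\pi^*\Delta+Z_{1,\xi}+Z'_{\oxi}$, and \eqref{two} follows.
\end{proof}

The next two lemmas serve to bound $\lambda_\Delta$ in terms of $G$. For a basis $S$, let $\bar v_\Gamma$ be the mean of $v(gS)$ over $g\in G$. It depends only on $S$ and $\Gamma$.

\begin{lemma}\label{average}
Let $R$ be an effective $\Q$-divisor on $Y$, $\Q$-linearly equivalent to $\mu P$. If there is a basis $S$ such that $1-\bar v_\Gamma\le w(R)$ for every component $\Gamma$ of $D$, then
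$$
\lambda_\Delta\lesssim(2k/n+\mu)h.
$$
\end{lemma}

\begin{proof}
Put $\bar\Delta=\sum_{\Gamma\subset D}\bar v_\Gamma\Gamma$, so that $\Delta\le\bar\Delta$ and $D-\bar\Delta\le R$. Since $G$ is transitive, averaging \eqref{vS} gives
$$
\bar\Delta=K_Y+D+\frac{2k}nP+\frac1{|G|}\dv(\Norm_{E/\Q(Y)}J_S).
$$
By Theorem \ref{vojta}, we get
$$
\lambda_\Delta\lesssim\lambda_{\bar\Delta}\lesssim\frac{2k}nh+N_D-N_{\bar\Delta}\lesssim\frac{2k}nh+N_R\lesssim\Bigl(\frac{2k}n+\mu\Bigr)h.\qedhere
$$
\end{proof}

\begin{lemma}\label{discr}
For $1\le j\le s$, there is an effective $\Q$-divisor $R_j$ on $Y$, $\Q$-linearly equivalent to $2(m_j-1)P$, such that for every $\Gamma$ we have
$$
w(R_j)\ge\sum_{b\in\cP_{j-1}}\frac{\ind(\tau_b)}{\ell_b}.
$$
\end{lemma}

\begin{proof}
For $b'\in\cP_j$, put $Q_{b'}(T)=\prod_{i\in b'}(T-x_i)$ and $P_{b'}=\sum_{i\in b'}P_i$. By Gauss's lemma, the least valuation of a coefficient of $Q_{b'}$ is $-w(P_{b'})$. For distinct children $b',b''$ of the same block, choose a nonzero $2\times2$ minor $g$ of the matrix formed by the coefficients of $Q_{b'}$ and $Q_{b''}$. Then $\dv(g)+P_{b'}+P_{b''}$ is effective.

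If $b''$ is in the orbit of $b'$ under $\tau$, this divisor has multiplicity at least $1/\ell_{b'}$. Indeed, after division by a coefficient of least valuation, $Q_{b'}$ is integral and fixed by $\tau^{\ell_{b'}}$. It is thus congruent modulo $t_1^{1/\ell_{b'}}$ to the corresponding multiple of $Q_{b''}$.

Sum these divisors over all ordered pairs $(b',b'')$. The sum is linearly equivalent to $2(m_j-1)\pi^*P$. A cycle of length $e$ of $\tau_b$ contributes at least $e(e-1)/(e\ell_b)=(e-1)/\ell_b$ to its multiplicity. The resulting lower bound is the same at all prime divisors above $\Gamma$, so it is preserved when we average over $G$. This average is $\pi^*R_j$ for a divisor $R_j$ as required.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thram}]
Since $\theta\le1$, inequalities \eqref{one} and \eqref{main} give
$$
-\log|\xi-\alpha|\lesssim\lambda_\Delta+h_L\lesssim2h+\log\varrho(\alpha).\qedhere
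$$
\end{proof}

For the next two theorems, we note that \eqref{one} and Lemma \ref{global} imply
\begin{equation}\label{delta}
-\log|\xi-\alpha|\lesssim\lambda_\Delta+\delta h.
\end{equation}
We also note that, if $S$ is the greedy basis of an order, then $gS$ is the greedy basis of the image of this order under $g\in G$.

\begin{proof}[Proof of Theorem \ref{thgal}]
Here $s=1$ and $G$ acts regularly, so all the orbits of $\tau$ have the same length $e$. Lemma \ref{discr} gives $w(R_1)\ge n(1-1/e)$. Put $k_0=\max\{0,k-n/2-1\}$, and let $S$ be any greedy basis. If $e=1$, then $v(S)\ge1$. If $e\ge2$, parts (i) and (iii) of Lemma \ref{local} give $e\,v(S)\ge\max\{1,k-n/e\}\ge1+k_0$, whence
$$
1-v(S)\le\frac{e-1-k_0}e\le\Bigl(1-\frac1e\Bigr)\Bigl(1-\frac{k_0}{n-1}\Bigr).
$$
So Lemma \ref{average} applies with $R=\frac{n-1-k_0}{n(n-1)}R_1$ and yields
\begin{equation}\label{three}
\lambda_\Delta\lesssim\frac2n(k+n-1-k_0)\,h\lesssim3h.
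\end{equation}
It remains to use \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtower}]
Write $\Lambda_j=2(m_j-1)/\iota_j$ and $\Lambda=\max_j\Lambda_j$. The stabilizer in $G$ of a block $b\in\cP_{j-1}$ acts on its children as the Galois group attached to $K_j/K_{j-1}$. Hence $\ind(\tau_b)\ge\iota_j$ if $b$ is ramified. Let $r_j$ be the sum of $1/\ell_b$ over the ramified blocks of $\cP_{j-1}$. By Lemma \ref{discr},
\begin{equation}\label{rj}
r_j\le w(R_j)/\iota_j,\qquad\hbox{and $R_j/\iota_j$ is $\Q$-linearly equivalent to $\Lambda_jP$}.
\end{equation}

If $\tau=1$, then $a_\Gamma\ge1$. Otherwise some ramified block has $\ell_b=1$, and $\sum r_j\ge1$. Thus $D-\Delta\le\sum R_j/\iota_j$. By \eqref{one} and the first inequality in \eqref{main}, we get
$$
-\log|\xi-\alpha|\lesssim\Bigl(2+\sum_j\Lambda_j\Bigr)h.
$$

For the other bound, let $S$ be the greedy basis of an order in which every block is an interval. Lemmas \ref{local} and \ref{tree} give
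$$
1-v(gS)\le\sum_b\kappa_b(gS),\qquad\hbox{for all $g\in G$},
$$
where the cycles $C_b$ are chosen independently of $g$. Let $\phi_j$ be the mean of $\min\{2,|S\cap b|\}$ over $b\in\cP_j$. Then
$$
2\ge\phi_0\ge\phi_1\ge\dots\ge\phi_s=k/n.
$$
Since $G$ is transitive on each $\cP_j$, the mean over $g$ of $\kappa_b(gS)$ is $(\phi_{j-1}-\phi_j)/\ell_b$ for every ramified $b\in\cP_{j-1}$. Therefore
$$
1-\bar v_\Gamma\le\sum_j(\phi_{j-1}-\phi_j)\,r_j.
$$
By \eqref{rj}, Lemma \ref{average} applies with $R=\sum_j(\phi_{j-1}-\phi_j)R_j/\iota_j$ and
$$
\mu=\sum_j(\phi_{j-1}-\phi_j)\Lambda_j\le(2-k/n)\Lambda.
$$
As $\Lambda\ge2$, we obtain
\begin{equation}\label{twoL}
\lambda_\Delta\lesssim2\Lambda h,
\end{equation}
and \eqref{delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrad}]
Take a tower which cannot be refined. The group attached to $K_j/K_{j-1}$ is then primitive and solvable. By a theorem of Galois, it is a group of affine transformations of a vector space with $m_j$ elements. A non-trivial element fixes at most half of the points, so its index is at least $m_j/4$. Hence
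$$
\Lambda_j\le8(1-1/m_j)\le\min\{8-8/n,\ 4\log_2m_j\}.
$$
If $d\ge n^{2n+1}$, then $\delta\le\sqrt3\,(n+1)/n^2<16/n$. Both assertions now follow from Theorem \ref{thtower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcx}]
We have $d\ge d'$, so $\theta\le\theta'$. By \eqref{two} and Lemma \ref{global},
$$
-2\log|\xi-\alpha|\lesssim\lambda_\Delta+(n^2+2n+2)\theta'h\lesssim\lambda_\Delta+\delta'h.
$$
The three assertions follow on bounding $\lambda_\Delta$ by \eqref{main}, \eqref{three} and \eqref{twoL}, respectively.
\end{proof}

\end{document}
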